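\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\lk}{\mathrm{lk}}
\newcommand{\sd}{\mathrm{sd}}
\numberwithin{equation}{section}

\begin{document}

\title{Balanced shellings via stellar subdivisions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{balanced complex, combinatorial manifold, shelling, stellar subdivision}
\subjclass[2020]{05E45, 57Q15}

\begin{abstract}
Juhnke-Kubitzke and Venturello showed that PL homeomorphic balanced combinatorial manifolds with boundary can be transformed into each other by shellings and inverse shellings without leaving the class of balanced complexes. We give a short proof of this theorem that needs neither cross-flips nor pseudo-cobordisms. We join vertex-disjoint copies of the two manifolds by a sequence of moves that ignores colors, and then subdivide the union of all members of the sequence until it is balanced.
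\end{abstract}

\maketitle

\section{Introduction}

A \emph{shelling} deletes from a triangulated manifold a facet that meets the boundary in the union of some, but not all, of its codimension one faces. An \emph{inverse shelling} puts such a facet back. Neither move changes the PL homeomorphism type. Shellings are a basic tool in piecewise linear topology \cite{RS} and in the theory of polytopes \cite{BM}, but on their own they cannot even reduce every triangulated ball to a simplex \cite{Rudin}. For the two moves together, Pachner \cite[Theorem 6.3]{Pac} proved the following:

\begin{theorem}\label{thm:Pachner}
Up to isomorphism, a combinatorial manifold with boundary can be transformed by shellings and inverse shellings into every complex that is PL homeomorphic to it.
\end{theorem}

This article concerns \emph{balanced} complexes in the sense of Stanley \cite{Sta}, that is, $d$-dimensional complexes whose graph has a proper coloring with $d+1$ colors. An inverse shelling can join two vertices of the same color, so the manifolds produced by Theorem~\ref{thm:Pachner} need not be balanced, even if the first and the last one are. Izmestiev, Klee and Novik \cite[Problem 1]{IKN} asked whether this can be prevented, and Juhnke-Kubitzke and Venturello \cite[Theorem 1.2]{JV} showed that it can. Our purpose is to give a short proof of their result, including control of the colorings.

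\begin{theorem}\label{thm:main}
Let $\Delta$ and $\Gamma$ be balanced combinatorial $d$-manifolds with boundary. There is a sequence of shellings and inverse shellings from $\Delta$ to $\Gamma$ all of whose members are balanced if and only if $\Delta$ and $\Gamma$ are PL homeomorphic. In this case the sequence can be chosen to carry any given proper $(d+1)$-coloring of $\Delta$ to any given one of $\Gamma$, with no step changing the color of a vertex.
\end{theorem}

The proof in \cite{JV}, which is the only one we know of, first makes the boundaries agree by means of the colored bistellar theorem of \cite{IKN}. It then obtains a sequence of bistellar flips from a theorem of Casali \cite{Cas}, records them in a pseudo-cobordism, turns them into basic cross-flips, and constructs explicit relative shellings for all of these. Cross-flips enter because the pseudo-cobordism has dimension $d+1$ and hence requires one color too many.

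We work instead with the union of all manifolds in a sequence of shellings and inverse shellings. This is an ordinary simplicial complex of dimension $d$. After suitable stellar subdivisions it can therefore be colored with $d+1$ colors, and subdividing it turns the sequence into another sequence of shellings and inverse shellings. The two ends are left untouched provided that their colorings do not conflict, which is certainly so if they have no common vertex. All that is needed, then, is a version of Theorem~\ref{thm:Pachner} that keeps track of the names of the vertices:

\begin{theorem}\label{thm:labeled}
Let $\Delta$ and $\Gamma$ be PL homeomorphic combinatorial manifolds with boundary, on arbitrary vertex sets. Then some sequence of shellings and inverse shellings leads from $\Delta$ to $\Gamma$ itself, and not merely to an isomorphic copy.
\end{theorem}

We prove this without assuming Theorem~\ref{thm:Pachner}. Apart from basic PL topology, the article relies on two classical results, neither of which involves colors: Alexander's theorem on stellar moves, and Pachner's theorem that every combinatorial sphere bounds a shellable ball. Both also underlie the proof in \cite{JV}.

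Several ideas are taken from earlier work. The plan of making two manifolds disjoint inside a larger complex and then coloring that complex by stellar subdivisions is due to Izmestiev, Klee and Novik, who carried it out for pseudo-cobordisms. Our Lemmas~\ref{lem:flipaway} and~\ref{lem:color} are versions of their Lemma 5.2 and Theorem 3.1. Covering up boundary vertices and digging a tunnel towards a flip go back to Pachner's proof of Theorem~\ref{thm:Pachner} (see also \cite[Section 5]{Lic} and \cite[Sections 3.4 and 3.5]{JV}). Lemma~\ref{lem:subdivide} is a relative form of the fact that stellar subdivisions preserve shellability (see \cite[Corollary 2.9]{PB} and \cite[Proposition 5.7]{IKN}). We include proofs of all these statements. What we add is the observation that the plan of \cite{IKN} can be carried out in dimension $d$, together with a short route to Theorem~\ref{thm:labeled}.

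Section~\ref{sect:background} fixes notation and states the results that we quote. Theorems~\ref{thm:labeled} and~\ref{thm:main} are proved in Section~\ref{sect:proof}, and Section~\ref{sect:open} poses a question.

\section{Simplicial complexes and their moves}\label{sect:background}

We collect here the definitions and standard facts used later. General references are \cite{Lic} and \cite{RS}.

\subsection{Complexes, manifolds and colorings}

All complexes are finite abstract simplicial complexes, with vertices taken from a fixed infinite set. \emph{We do not identify isomorphic complexes.} We write $V(K)$ for the vertex set of $K$, $\lk_K(F)$ for the link of a face $F$, and $*$ for the join. For a finite set $F$, let $\langle F\rangle$ and $\partial F$ be the complexes of all subsets and of all proper subsets of $F$, and let $[R,F]=\{H : R\subseteq H\subseteq F\}$. The symbol $\setminus$ always denotes the difference of sets, and we often omit the braces around a single vertex. A subcomplex $L\subseteq K$ is \emph{induced} if it contains every face of $K$ whose vertices lie in $L$.

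A \emph{combinatorial ball} or \emph{sphere} is a complex PL homeomorphic to a simplex or to the boundary of a simplex, respectively. This includes the $(-1)$-sphere $\{\emptyset\}$, which is the boundary of a point. A \emph{combinatorial $d$-manifold} is a connected complex $\Delta$ in which the link of each non-empty face $F$ is a combinatorial sphere or ball of dimension $d-|F|$. If the link is a sphere, then $F$ is \emph{interior}. The remaining faces form the subcomplex $\partial\Delta$. From now on, \emph{manifold} means combinatorial manifold of dimension $d\geq 1$ with non-empty boundary.

A complex PL homeomorphic to a manifold is a manifold. Each \emph{ridge}, i.e., $(d-1)$-face, of a manifold $\Delta$ lies in one or two facets, and the ridges lying in only one generate $\partial\Delta$. Vertex links in $\partial\Delta$ are combinatorial spheres. Any two facets are joined by a \emph{gallery}, a sequence of distinct facets in which consecutive ones share a ridge. Finally, a sphere is never a proper subcomplex of a ball or sphere of the same dimension. Hence, for $d$-manifolds $\Gamma\subseteq\Delta$,
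\begin{equation}\label{eq:interior}
\lk_\Delta(A)=\lk_\Gamma(A)\quad\text{for every interior face $A$ of $\Gamma$.}
\end{equation}

A \emph{coloring} of a $d$-dimensional complex $K$ is any map $V(K)\to\{0,\dots,d\}$. It is \emph{proper} if no edge is monochromatic, and $K$ is \emph{balanced} if it has a proper coloring.

\subsection{Stellar subdivisions and bistellar flips}

Let $G$ be a non-empty set of vertices and let $a\notin V(K)\cup G$. If $G\in K$, the \emph{stellar subdivision} $\sd_G(K)$ with new vertex $a$ is obtained by deleting the faces that contain $G$ and adding $\langle a\rangle*\partial G*\lk_K(G)$. If $G\notin K$, we put $\sd_G(K)=K$. In both cases
\begin{equation}\label{eq:carrier}
\sd_G(K)=\{H : G\not\subseteq H,\ \overline{H}\in K\},
\quad\text{where}\quad
\overline{H}=\begin{cases} H&\text{if } a\notin H,\\ (H\setminus a)\cup G&\text{if } a\in H.\end{cases}
\end{equation}
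Subdividing at a vertex just renames it, so every isomorphism is a composition of stellar subdivisions. Alexander's theorem can therefore be stated without mentioning isomorphisms.

\begin{theorem}[{\cite{Ale}, \cite[Theorem 4.5]{Lic}}]\label{thm:Alexander}
Any two PL homeomorphic complexes are related by a sequence of stellar subdivisions and their inverses. These moves preserve the PL homeomorphism type.
\end{theorem}

Let $A\in K$ be a non-empty face with $\lk_K(A)=\partial B$, where $B\notin K$. The \emph{(bistellar) flip} $\chi_{A,B}$ deletes the faces that contain $A$ and adds $\partial A*\langle B\rangle$. In the new complex $B$ has link $\partial A$, and $\chi_{B,A}$ undoes the flip. If the same new vertex $a$ is used on both sides, then
\begin{equation}\label{eq:flip}
\sd_A(K)=\sd_B(\chi_{A,B}(K)),
\end{equation}
since both sides equal $\{H\in K : A\not\subseteq H\}\cup(\langle a\rangle*\partial A*\partial B)$.

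\subsection{Shellings and shellable balls}

\begin{definition}\label{def:shelling}
Let $F=A\sqcup R$ be a facet of a manifold $\Delta$, with $A,R\neq\emptyset$. Suppose that $A$ is interior and that the ridges $F\setminus x$ with $x\in A$ lie in $\partial\Delta$. Passing from $\Delta$ to the complex $\Gamma$ generated by the other facets is a \emph{shelling}. Passing from $\Gamma$ to $\Delta$ is an \emph{inverse shelling}.
\end{definition}

It is standard (see \cite{Pac} or \cite[Section 5]{Lic}) that $\Gamma$ is then a manifold PL homeomorphic to $\Delta$, with
\begin{equation}\label{eq:shelling}
\Delta\setminus\Gamma=[R,F]\qquad\text{and}\qquad \partial\Delta=\chi_{A,R}(\partial\Gamma).
\end{equation}
The move can equally be described from the smaller side. If $\Gamma$ is a $d$-manifold and $F=A\sqcup R$ is a set of $d+1$ vertices with $A,R\neq\emptyset$, then passing to $\Gamma\cup\langle F\rangle$ is an inverse shelling provided that
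\begin{equation}\label{eq:inverse}
R\notin\Gamma\qquad\text{and}\qquad\langle A\rangle*\partial R\subseteq\partial\Gamma .
\end{equation}

We write $\Delta\approx\Gamma$ if a sequence of shellings and inverse shellings leads from $\Delta$ to $\Gamma$. If all members of the sequence are subcomplexes of a complex $X$, we say that $\Delta\approx\Gamma$ \emph{within} $X$. A combinatorial ball is \emph{shellable} if shellings alone reduce it to a simplex.

\begin{theorem}[{\cite[Theorem 5.8]{Pac}, see also \cite[Section 2.4]{IKN}}]\label{thm:ball}
For each combinatorial sphere $\Sigma$ there is a shellable ball $\Omega$ such that $\partial\Omega=\Sigma$ and $\Sigma$ is induced in $\Omega$.
\end{theorem}

\section{Balancing a sequence of shellings}\label{sect:proof}

The proof of Theorem~\ref{thm:main} has four steps, and colors appear only in the last one.

\smallskip\noindent{\sf Step 1:} A stellar subdivision can be applied to a whole sequence of moves (Lemma~\ref{lem:subdivide}). It follows that $\Delta\approx\sd_G(\Delta)$ as soon as some sequence starting at $\Delta$ deletes $G$.

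\smallskip\noindent{\sf Step 2:} Inverse shellings can move any vertex into the interior (Corollary~\ref{cor:bury}).

\smallskip\noindent{\sf Step 3:} Every non-empty face is deleted by some sequence (Proposition~\ref{prop:removable}). Together with Step 1 and Alexander's theorem, this gives Theorem~\ref{thm:labeled}.

\smallskip\noindent{\sf Step 4:} Any coloring can be made proper by subdividing improperly colored faces (Lemma~\ref{lem:color}).

\subsection{Step 1: Subdividing a sequence of shellings}

\begin{lemma}\label{lem:subdivide}
Suppose that $\Delta\approx\Gamma$ within $X$. Let $G$ be a non-empty face of $X$, and use the same new vertex $a\notin V(X)$ for all subdivisions at $G$. Then $\sd_G(\Delta)\approx\sd_G(\Gamma)$ within $\sd_G(X)$.
\end{lemma}

\begin{proof}
By \eqref{eq:carrier}, $\sd_G$ preserves inclusions. It thus suffices to treat a single shelling, with $\Delta\setminus\Gamma=[R,F]$, and to build $\sd_G(\Delta)$ from $\Gamma_0=\sd_G(\Gamma)$ by inverse shellings. The faces to be added are the sets $H$ with $G\not\subseteq H$ and $R\subseteq\overline{H}\subseteq F$. We partition them into intervals $[R_i,F_i]$, $1\leq i\leq k$, such that $|F_i|=d+1$, $\emptyset\neq R_i\neq F_i$, and each $\Gamma_i=\Gamma_{i-1}\cup[R_i,F_i]$ is a complex.

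If $G\not\subseteq F$, these faces form the single interval $[R,F]$. Otherwise write $G=\{g_1,\dots,g_k\}$, listing the elements of $G\cap R$ first, and put $H$ in the $i$th class if $g_i$ is the first element of $G$ missing from $H$. Passing to a subset cannot increase this index, so adding the classes in order produces complexes. The $i$th class is the interval $[R_i,F_i]$ with $F_i=(F\setminus g_i)\cup a$ and
\[
R_i=\begin{cases}
(R\setminus G)\cup\{g_1,\dots,g_{i-1}\}\cup a&\text{if } g_i\in R,\\
(R\setminus G)\cup\{g_1,\dots,g_{i-1}\}&\text{if } g_i\notin R.
\end{cases}
\]
Indeed, the condition $G\cap R\subseteq\overline{H}$ amounts to $a\in H$ in the first case and is automatic in the second. In the first case $R_i$ contains $a$ and misses $F\setminus R$, and in the second it contains $R$ and misses $a$. So $\emptyset\neq R_i\neq F_i$.

Assume inductively that $\Gamma_{i-1}$ is a manifold. For $r\in R_i$, the ridge $F_i\setminus r$ belongs to $\Gamma_{i-1}$. It lies in at most two facets of the manifold $\sd_G(\Delta)$, one of which is $F_i\notin\Gamma_{i-1}$, so it belongs to $\partial\Gamma_{i-1}$. By \eqref{eq:inverse}, passing from $\Gamma_{i-1}$ to $\Gamma_i$ is an inverse shelling.
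\end{proof}

\begin{definition}
A non-empty face $G$ of a manifold $\Delta$ is \emph{removable} if $\Delta\approx\Gamma$ for some $\Gamma$ with $G\notin\Gamma$.
\end{definition}

The definition allows the rest of $\Delta$ to be changed arbitrarily. This does no harm, because we can retrace the sequence in subdivided form.

\begin{corollary}\label{cor:subdivide}
If $G$ is a removable face of $\Delta$, then $\Delta\approx\sd_G(\Delta)$ for every choice of the new vertex $a\notin V(\Delta)$.
\end{corollary}

\begin{proof}
Take a sequence from $\Delta$ to some $\Gamma$ with $G\notin\Gamma$. After renaming vertices outside $V(\Delta)$, we may assume that $a$ does not occur in it. Lemma~\ref{lem:subdivide}, applied to the union of its members, gives $\Delta\approx\Gamma=\sd_G(\Gamma)\approx\sd_G(\Delta)$.
\end{proof}

\subsection{Step 2: Burying a vertex}

The next lemma rephrases Theorem~\ref{thm:ball} in terms of flips, as in \cite[Lemma 5.2]{IKN}. We will apply it once to the boundary of a manifold and once to the manifold itself.

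\begin{lemma}\label{lem:flipaway}
Let $K\subseteq X$ be complexes and let $v$ be a vertex of $K$ such that $\lk_K(v)$ is a combinatorial sphere. Then $K$ can be transformed into a complex not containing $v$ by flips $\chi_{A_1,B_1},\dots,\chi_{A_m,B_m}$ such that, for all $j$,
\begin{equation}\label{eq:fresh}
v\in A_j\qquad\text{and}\qquad B_j\notin X\cup\bigcup_{i<j}\langle A_i\cup B_i\rangle .
\end{equation}
\end{lemma}

\begin{proof}
Let $\Omega$ be the ball that Theorem~\ref{thm:ball} provides for $\lk_K(v)$, with its interior vertices chosen outside $V(X)$. As $\partial\Omega$ is induced, every interior face of $\Omega$ contains such a vertex and hence is not in $X$. Let $\Omega=\Omega_1,\dots,\Omega_m=\langle F_m\rangle$ be a sequence of shellings, the $j$th of which deletes $F_j=B_j\sqcup R_j$, where $B_j$ is the part that is interior in $\Omega_j$. Set $B_m=F_m$, $R_m=\emptyset$, and $A_j=R_j\cup v$ for all $j$. By \eqref{eq:interior}, $B_j$ is interior in $\Omega$ and is contained in no $F_i$ with $i<j$. Since $A_i\cup B_i=F_i\cup v$ and $v\notin B_j$, this proves \eqref{eq:fresh}.

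Suppose that the first $j-1$ flips have been performed and that $v$ now has link $\partial\Omega_j$. Then $A_j$ has link $\lk_{\partial\Omega_j}(R_j)=\partial B_j$, and $B_j$ is not a face by \eqref{eq:fresh}. So $\chi_{A_j,B_j}$ can be applied. For $j<m$ it changes the link of $v$ into $\chi_{R_j,B_j}(\partial\Omega_j)$, which is $\partial\Omega_{j+1}$ by \eqref{eq:shelling}. For $j=m$ it deletes $v$.
\end{proof}

\begin{corollary}\label{cor:bury}
For every vertex $v$ of a manifold $\Delta$ there is a sequence of inverse shellings after which $v$ is interior, while all faces of $\partial\Delta$ not containing $v$ are still in the boundary.
\end{corollary}

\begin{proof}
We may assume $v\in\partial\Delta$. Apply Lemma~\ref{lem:flipaway} with $K=\partial\Delta$ and $X=\Delta$, and attach the $d$-simplices $A_1\cup B_1,\dots,A_m\cup B_m$ to $\Delta$ in this order. By \eqref{eq:fresh}, \eqref{eq:inverse} and \eqref{eq:shelling}, the $j$th attachment is an inverse shelling that performs $\chi_{A_j,B_j}$ on the boundary. These flips delete $v$, and they delete only faces containing $v$.
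\end{proof}

We call this \emph{burying} $v$. By \eqref{eq:interior}, it does not change the link of any face that was already interior.

\subsection{Step 3: Removing a face}

We begin with the faces at which a flip can take place.

\begin{lemma}\label{lem:tunnel}
Let $A$ be a non-empty face of a manifold $\Delta$ with $\lk_\Delta(A)=\partial B$ for some $B\neq\emptyset$. Then $A$ is removable.
\end{lemma}

\begin{proof}
Write $B=\{b_1,\dots,b_s\}$. The face $A$ is interior, and the facets containing it are $F_i=(A\cup B)\setminus b_i$ for $1\leq i\leq s$. Choose a gallery $E_0,\dots,E_k$ such that $E_0$ contains a ridge $H\in\partial\Delta$ and $E_k$ is its only member containing $A$, say $E_k=F_1$. We use induction on $k$. Bury the vertex $w$ of $E_0$ that is not in $H$. Now $w$ is interior and $H$ is still in the boundary, so deleting $E_0=\{w\}\sqcup H$ is a shelling.

If $k>0$, this shelling leaves the link of $A$ unchanged and puts the ridge $E_0\cap E_1$ into the boundary, so the induction hypothesis applies. If $k=0$ and $s=1$, it deletes $A=F_1$.

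Let $k=0$ and $s\geq2$. Before deleting $F_1$ we also bury $b_1$, which keeps $H$ in the boundary because $b_1\notin F_1$. Then we delete $F_1,\dots,F_s$ in this order. When we come to $F_i$ with $i\geq 2$, its face $\{b_1,\dots,b_{i-1}\}$ is interior: it was so once $b_1$ had been buried, and it lies in none of $F_1,\dots,F_{i-1}$. Moreover, the ridges $F_i\setminus b_j=F_i\cap F_j$ with $j<i$ are by then in the boundary. Hence each deletion is a shelling, and at the end no facet contains $A$.
\end{proof}

\begin{proposition}\label{prop:removable}
Every non-empty face of a manifold is removable.
\end{proposition}

\begin{proof}
Consider first a flip $\Delta'=\chi_{A,B}(\Delta)$ of any manifold $\Delta$. By \eqref{eq:flip}, $\Delta'$ is a manifold as well. By Lemma~\ref{lem:tunnel}, $A$ is removable in $\Delta$ and $B$ is removable in $\Delta'$. So Corollary~\ref{cor:subdivide} gives
\[
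\Delta\approx\sd_A(\Delta)=\sd_B(\Delta')\approx\Delta' .
\]
Now let $v$ be a vertex of the face to be removed. Bury $v$, so that its link becomes a sphere. By Lemma~\ref{lem:flipaway}, $v$ can then be deleted by flips, and we have just seen that each of them can be replaced by shellings and inverse shellings.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:labeled}]
By Theorem~\ref{thm:Alexander}, $\Delta$ and $\Gamma$ are joined by a sequence of manifolds in which consecutive members differ by one stellar subdivision. By Proposition~\ref{prop:removable} and Corollary~\ref{cor:subdivide}, consecutive members are related by $\approx$.
\end{proof}

\subsection{Step 4: Repairing a coloring}

The following lemma and its proof are due to Izmestiev, Klee and Novik \cite[Theorem 3.1]{IKN}.

\begin{lemma}\label{lem:color}
Any coloring of a $d$-dimensional complex can be made proper by finitely many steps of the following kind: subdivide stellarly at a face that has two vertices of the same color, and give the new vertex a color in $\{0,\dots,d\}$.
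\end{lemma}

\begin{proof}
First subdivide, one at a time, the monochromatic edges of positive color, giving the new vertices color $0$. Afterwards all monochromatic edges have color $0$. Call a non-empty face \emph{dull} if all its colors are smaller than its dimension. A dull face has two vertices of the same color, and every monochromatic edge is now dull.

Let $G$ be a dull face of the largest possible dimension $k$. Subdivide at $G$ and give the new vertex $a$ color $k$. No new edge $\{a,u\}$ is monochromatic, since otherwise $G\cup u$ would have been a dull face of dimension $k+1$. No new face $H$ is dull either. Otherwise $\dim H>k$ because $a\in H$, and $\overline{H}=(H\setminus a)\cup G$ would have been a dull face of dimension at least $\dim H$. Thus the number of dull faces decreases, and all monochromatic edges remain dull. We repeat this until no dull face is left.
\end{proof}

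\subsection{Proof of Theorem \ref{thm:main}}

Shellings preserve the PL homeomorphism type, which gives one direction. For the other, let $\Delta$ and $\Gamma$ be PL homeomorphic and properly colored. By passing through a colored copy of $\Gamma$ that shares no vertex with either of them, we may assume that $V(\Delta)\cap V(\Gamma)=\emptyset$.

Theorem~\ref{thm:labeled} provides a sequence of shellings and inverse shellings from $\Delta$ to $\Gamma$. The union $X$ of its members is a $d$-dimensional complex. Since $\Delta$ and $\Gamma$ have no common vertex, their colorings extend to a coloring of $X$, possibly an improper one. Lemma~\ref{lem:color} turns $X$ into a properly colored complex $X'$ by stellar subdivisions at faces with a repeated color. No such face belongs to $\Delta$ or $\Gamma$, so these two complexes and their colorings never change. Applying Lemma~\ref{lem:subdivide} to each subdivision, we find that $\Delta\approx\Gamma$ within $X'$. Every member of this sequence inherits a proper coloring from $X'$. Hence all members are balanced, and no step changes the color of a vertex. \qed

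\begin{remark}
The proof of Lemma~\ref{lem:color} uses no upper bound on the colors given at the start. So Theorem~\ref{thm:main} holds, with the same proof, for proper colorings with any fixed number $m\geq d+1$ of colors.
\end{remark}

\section{An open problem}\label{sect:open}

Theorem~\ref{thm:ball} says nothing about the size of the ball, so our argument does not compare the number of balanced moves with the number of unrestricted ones.

\begin{question}
Fix $d$. Suppose that two balanced $d$-manifolds with at most $n$ facets each are related, up to isomorphism, by at most $n$ shellings and inverse shellings. Are they also related by a sequence of balanced manifolds whose length is polynomial in $n$?
\end{question}

\begin{thebibliography}{IKN17}

\bibitem[Ale30]{Ale}
J.~W. Alexander.
\newblock The combinatorial theory of complexes.
\newblock {\em Ann. of Math. (2)}, 31(2):292--320, 1930.

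\bibitem[BM71]{BM}
H.~Bruggesser and P.~Mani.
\newblock Shellable decompositions of cells and spheres.
\newblock {\em Math. Scand.}, 29:197--205, 1971.

\bibitem[Cas95]{Cas}
M.~R. Casali.
\newblock A note about bistellar operations on PL-manifolds with boundary.
\newblock {\em Geom. Dedicata}, 56(3):257--262, 1995.

\bibitem[IKN17]{IKN}
I.~Izmestiev, S.~Klee, and I.~Novik.
\newblock Simplicial moves on balanced complexes.
\newblock {\em Adv. Math.}, 320:82--114, 2017.

\bibitem[JV18]{JV}
M.~Juhnke-Kubitzke and L.~Venturello.
\newblock Balanced shellings and moves on balanced manifolds.
\newblock arXiv:1804.06270, 2018.

\bibitem[Lic99]{Lic}
W.~B.~R. Lickorish.
\newblock Simplicial moves on complexes and manifolds.
\newblock {\em Geom. Topol. Monogr.}, 2:299--320, 1999.

\bibitem[Pac91]{Pac}
U.~Pachner.
\newblock P.L. homeomorphic manifolds are equivalent by elementary shellings.
\newblock {\em European J. Combin.}, 12(2):129--145, 1991.

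\bibitem[PB80]{PB}
J.~S. Provan and L.~J. Billera.
\newblock Decompositions of simplicial complexes related to diameters of convex polyhedra.
\newblock {\em Math. Oper. Res.}, 5(4):576--594, 1980.

\bibitem[RS82]{RS}
C.~P. Rourke and B.~J. Sanderson.
\newblock {\em Introduction to piecewise-linear topology}.
\newblock Springer-Verlag, Berlin-New York, 1982.

\bibitem[Rud58]{Rudin}
M.~E. Rudin.
\newblock An unshellable triangulation of a tetrahedron.
\newblock {\em Bull. Amer. Math. Soc.}, 64:90--91, 1958.

\bibitem[Sta79]{Sta}
R.~P. Stanley.
\newblock Balanced Cohen-Macaulay complexes.
\newblock {\em Trans. Amer. Math. Soc.}, 249(1):139--157, 1979.

\end{thebibliography}

\end{document}
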